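\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Bl}{\mathrm{Bl}}

\title{Domination of Algebraic Surfaces by Ball Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper shows that every smooth projective surface not of general type has a deformation which is the image of a compact two-dimensional ball quotient under a holomorphic map. This answers a question of Gromov for these surfaces, and extends work of Stover on rational maps in Kodaira dimension at most zero. All our ball quotients are finite \'etale covers of one surface of Hirzebruch. First, we prove that these covers dominate every blowup of a product of two curves over $\Qbar$ at distinct algebraic points. The proof follows two fibrations through a chain of correspondences between curves, one of which comes from a Hurwitz space of genus two covers. Secondly, we find an image of such a blowup in each deformation class of Kodaira dimension at most one, and in several classes of general type, including all smooth surfaces in $\PP^3$.
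\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper studies which algebraic surfaces are images of compact ball quotients. Working with two fibrations of Hirzebruch's surface \cite{Hir}, we construct surjective holomorphic maps from its finite \'etale covers to blowups of products of curves, see Theorem \ref{theorem: products}. As a consequence, we answer a question of Gromov for all surfaces of Kodaira dimension at most one, see Theorem \ref{theorem: main}. The surfaces used in the various deformation classes are listed in Table \ref{table: models}. The closest earlier result is due to Stover \cite{Sto}, who treated rational maps in Kodaira dimension at most zero.

By a \emph{ball quotient} we mean a compact complex manifold $\Gamma\backslash\BB^n$, where $\Gamma\subset\PU(1,n)$ is a torsion-free lattice. We say that $X$ \emph{dominates} $V$ if there is a surjective holomorphic map $X\to V$. Two compact complex manifolds are \emph{deformation equivalent} if they are joined by a chain of smooth proper families over connected bases. For $n\geq 2$ ball quotients are rigid \cite{CV}, while most projective varieties have moduli. Gromov asked the following, see \cite[Question 1.1]{Sto}.

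\begin{ques}[Gromov]
\label{question: Gromov}
Is every smooth projective variety deformation equivalent to one that is dominated by a ball quotient of the same dimension?
\end{ques}

For curves the answer is yes by uniformization. For surfaces, Stover proved the following.

\begin{thm}[Stover \cite{Sto}]
For any $g_1,g_2\geq 0$ there is a cocompact lattice $\Gamma\subset \PU(1,2)$, with torsion, such that $\Gamma\backslash \BB^2$ is birational to a product of curves of genera $g_1$ and $g_2$. Every minimal smooth projective surface of Kodaira dimension at most zero has a deformation that receives a dominant rational map from a two-dimensional ball quotient.
\end{thm}

In Kodaira dimension zero, his maps are holomorphic except for K3 and Enriques surfaces. He also reports an unpublished example of Naruki on a smooth K3 surface, and asks which elliptic fibrations are dominated by a ball quotient.

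There are two difficulties in going further. An elliptic surface over $\PP^1$ can have three multiple fibers of arbitrary multiplicities, and these persist under deformation. So one needs ball quotients with maps to $\PP^1$ that have three fibers divisible by any given integer. Moreover, a holomorphic map to a non-minimal surface gives a map to a minimal model for which some fibers are divisors. Our first theorem deals with both.

\begin{thm}
\label{theorem: main}
Let $H$ be Hirzebruch's ball quotient, recalled in \S\ref{subsection: Hirzebruch}. Every smooth projective surface of Kodaira dimension at most one, minimal or not, is deformation equivalent to a smooth projective surface dominated by a finite \'etale cover of $H$.
\end{thm}

Thus Question \ref{question: Gromov} has a positive answer for all surfaces not of general type, and one commensurability class of lattices suffices. We deduce this from a statement in which no deformation is needed.

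\begin{thm}
\label{theorem: products}
Let $C_1,C_2$ be smooth projective curves over $\Qbar$, and let $Z\subset (C_1\times C_2)(\Qbar)$ be a finite set. Then the blowup $\Bl_Z(C_1\times C_2)$ is dominated by a finite \'etale cover of $H$.
\end{thm}

For curves of genus at least two the hypothesis that they be defined over $\Qbar$ is necessary, see Corollary \ref{corollary: Belyi}. Theorem \ref{theorem: products} also applies to some surfaces of general type.

\begin{thm}
\label{theorem: general type}
The conclusion of Theorem \ref{theorem: main} holds for the following surfaces, and for all their iterated blowups:
\begin{enumerate}
\item smooth surfaces in $\PP^3$, and more generally smooth complete intersection surfaces of multidegree $(d,\dots,d)$;
\item surfaces with a finite \'etale cover that is a product of curves, such as the rigid Beauville surfaces.
\end{enumerate}
\end{thm}

We do not settle Question \ref{question: Gromov} for arbitrary surfaces of general type, or in higher dimension.

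The proof of Theorem \ref{theorem: products} considers an \'etale cover of $H$ together with two maps to the same curve $C$. We record how divisible their fibers are, and over which points of $C\times C$ the product map lifts to the blowup. These data can be carried along suitable branched covers of curves, in both directions. The use of torsion points on elliptic curves in this process, and the passage to $j=0$ through $3$-torsion points, are ideas of Bogomolov--Tschinkel \cite{BT1,BT2}. For curves, they conjectured that arbitrary multiplicities can be reached by unramified correspondences, and they reached those with prime factors $2,3,5$. We need arbitrary multiplicities together with control of the blowup. We obtain both from the Hurwitz space of genus two covers of an elliptic curve. The relation of this space to modular curves is due to Frey--Kani \cite{FK} and Kani \cite{Kan}, and its branching over the elliptic curve is also studied by Duryev \cite{Dur}. We prove the facts about it that we use by a monodromy calculation.

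\medskip
\noindent{\it Organization:}
The paper has two parts. The first part constructs the maps. In \S\ref{section: preliminary} we recall Hirzebruch's surface, Belyi's theorem and some deformation theory. In \S\ref{section: fibrations} we introduce marked curves and two operations on them. In \S\ref{section: monodromy} we study the Hurwitz curve, and in \S\ref{section: products} we prove Theorem \ref{theorem: products}. The second part is \S\ref{section: classes}, where we go through the classification of surfaces and prove Theorems \ref{theorem: main} and \ref{theorem: general type}.

\section{Preliminary Results}
\label{section: preliminary}

In this section we state the known results that we use and prove two local lemmas. Curves are smooth, connected and projective over $\CC$, and \'etale covers are finite and connected. For a nonconstant map $g$ of curves, $e_g(x)$ denotes the ramification index at $x$. A divisor is \emph{divisible by $m$} if all its coefficients are.

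\subsection{Hirzebruch's Surface}
\label{subsection: Hirzebruch}

Let $S$ be the blowup of $\PP^1\times\PP^1$ at $(0,0)$, $(1,1)$ and $(\infty,\infty)$. This is the del Pezzo surface of degree five. Its ten $(-1)$-curves are the three exceptional curves and the strict transforms of the diagonal and of the six fibers over $0,1,\infty$.

\begin{thm}[Hirzebruch \cite{Hir}]
\label{theorem: Hirzebruch}
There is a Galois cover $H\to S$ with group $(\ZZ/5)^5$, branched exactly along the ten $(-1)$-curves and with index $5$ along each, such that $H$ is a smooth ball quotient.
\end{thm}

The lattice of $H$ has finite index in the Deligne--Mostow lattice \cite{DM} with weights $(\frac25,\frac25,\frac25,\frac25,\frac25)$.

\subsection{Belyi's Theorem}

\begin{thm}[Belyi \cite{Bel}]
\label{theorem: Belyi}
For every finite set $\Sigma\subset\PP^1(\Qbar)$ there is a nonconstant map $\beta\colon\PP^1\to\PP^1$, unramified over $\PP^1-\{0,1,\infty\}$, with $\beta(\Sigma)\subset\{0,1,\infty\}$.
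\end{thm}

\subsection{Deformations of Surfaces}

We use the Enriques--Kodaira classification \cite{BHPV} and the following standard facts. See \cite[Chapters V and VIII]{BHPV} and \cite[Chapter I]{FM}, in particular \cite[Chapter I, Theorem 7.6]{FM} for the last one.

\begin{thm}
\label{theorem: deformation}
\leavevmode
\begin{enumerate}
\item If $V$ is obtained from a surface $V_0$ by $k$ successive blowups of points, and $V_0'$ is deformation equivalent to $V_0$, then $V$ is deformation equivalent to the blowup of $V_0'$ at any $k$ distinct points.
\item The deformation class of a $\PP^1$-bundle $\PP(\mathcal E)$ over a curve is determined by the genus of the curve and the parity of $\deg \mathcal E$.
\item Two-dimensional complex tori form one deformation class. The same holds for K3 surfaces and for Enriques surfaces.
\item The deformation class of a relatively minimal elliptic surface with positive Euler number is determined by the Euler number, the genus of the base and the multiplicities of the multiple fibers.
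\end{enumerate}
\end{thm}

\subsection{Two Local Lemmas}

\begin{lem}
\label{lemma: principal}
Let $s,t$ be nonzero elements of a regular local ring, and let $e\geq 1$. Then the ideal $(s,t)$ is principal if and only if $(s^e,t^e)$ is principal.
\end{lem}

\begin{proof}
By Nakayama's lemma, an ideal with two given generators is principal if and only if one of them divides the other. By unique factorization, $s$ divides $t$ if and only if $s^e$ divides $t^e$.
\end{proof}

The next statement is a form of Abhyankar's lemma.

\begin{lem}
\label{lemma: Abhyankar}
Let $X$ be a smooth projective surface and $(f_1,f_2)\colon X\to C_1\times C_2$ a surjective morphism. For $i=1,2$ let $g_i\colon C_i'\to C_i$ be a nonconstant map of curves. Assume that the divisor $f_i^*(g_i(y))$ is divisible by $e_{g_i}(y)$ for every $y\in C_i'$. Let $X'$ be a connected component of the normalization of $X\times_{C_1\times C_2}(C_1'\times C_2')$. Then $X'\to X$ is an \'etale cover and $X'\to C_1'\times C_2'$ is surjective.
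\end{lem}

\begin{proof}
Consider a point $(\xi,y_1,y_2)$ of the fiber product. Choose analytic coordinates $w_i$ at $y_i$ and $z_i$ at $g_i(y_i)$ with $z_i\circ g_i=w_i^{e_i}$. By assumption, $z_i\circ f_i=h_i^{e_i}$ for some holomorphic function $h_i$ near $\xi$. The fiber product is locally given by the equations $w_i^{e_i}=h_i^{e_i}$. So it is the union of the graphs $(w_1,w_2)=(\zeta_1h_1,\zeta_2h_2)$ with $\zeta_i^{e_i}=1$, and its normalization is their disjoint union. Hence the finite map $X'\to X$ is \'etale. The image of $X'$ in $C_1'\times C_2'$ is closed and maps onto $C_1\times C_2$, so it is the whole surface.
\end{proof}

\section{Pairs of Fibrations}
\label{section: fibrations}

This section introduces the data attached to a pair of maps from a cover of $H$ to a curve. We then use elliptic curves to bring these data into the form needed in \S\ref{section: monodromy}.

\subsection{Marked Curves}

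A \emph{marked curve} is a triple $(C,m,P)$. Here $C$ is a curve, $m\colon C\to\ZZ_{>0}$ is a function equal to $1$ outside a finite set, and $P\subset C$ is a finite set. For a finite set $A\subset C$, we write $k_A$ for the function equal to $k$ on $A$ and to $1$ elsewhere.

\begin{defn}
\label{definition: realized}
A marked curve $(C,m,P)$ is \emph{realized} if there are an \'etale cover $X\to H$ and morphisms $f_1,f_2\colon X\to C$ such that:
\begin{enumerate}
\item[(a)] the map $f=(f_1,f_2)\colon X\to C\times C$ is surjective;
\item[(b)] the divisor $f_i^*(x)$ is divisible by $m(x)$, for $i=1,2$ and all $x\in C$;
\item[(c)] the ideal sheaf of the reduced set $P\times P$ generates an invertible ideal sheaf on $X$.
\end{enumerate}
\end{defn}

Condition (c) says that $f$ lifts to a morphism $X\to\Bl_{P\times P}(C\times C)$. A marked curve stays realized when $m$ is replaced by a function dividing it, or $P$ by a subset. We use this without comment.

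\begin{prop}
\label{proposition: start}
The marked curve $(\PP^1,5_{\{0,1,\infty\}},\{\infty\})$ is realized.
\end{prop}

\begin{proof}
Take $X=H$ and let $f$ be the composition $H\to S\to\PP^1\times\PP^1$. For either projection $S\to\PP^1$, the fibers over $0,1,\infty$ consist of $(-1)$-curves. So (b) follows from Theorem \ref{theorem: Hirzebruch}. Condition (c) holds because $(\infty,\infty)$ is blown up in $S$.
\end{proof}

\subsection{Going Up and Going Down}

\begin{prop}
\label{proposition: moves}
Let $(C,m,P)$ be realized. Then a marked curve $(C',m',P')$ is realized in each of the following cases.
\begin{enumerate}
\item \emph{(Going up.)} There is a nonconstant map $g\colon C'\to C$ such that $e_g(y)m'(y)$ divides $m(g(y))$ for all $y\in C'$, the set $g(P')$ is contained in $P$, and $e_g$ is constant on $P'$.
\item \emph{(Going down.)} There is a nonconstant map $g\colon C\to C'$ such that $m'(g(x))$ divides $e_g(x)m(x)$ for all $x\in C$, the set $g^{-1}(P')$ is contained in $P$, and $e_g$ is constant on $g^{-1}(P')$.
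\end{enumerate}
\end{prop}

\begin{proof}
Let $X,f_1,f_2$ realize $(C,m,P)$.

(1) Apply Lemma \ref{lemma: Abhyankar} with $g_1=g_2=g$. We obtain an \'etale cover $X'\to X$ and a surjection $(f_1',f_2')\colon X'\to C'\times C'$. Near $f_i'^{-1}(y)$, the divisor $e_g(y)f_i'^*(y)$ is the pullback of $f_i^*(g(y))$. This gives (b). Let $e$ be the value of $e_g$ on $P'$. At a point of $X'$ over $(y_1,y_2)\in P'\times P'$, let $s$ and $t$ be the pullbacks of local coordinates at $y_1$ and $y_2$. The ideal $(s^e,t^e)$ is generated by the ideal of $(g(y_1),g(y_2))\in P\times P$, so it is principal. Lemma \ref{lemma: principal} gives (c).

(2) Take the same $X$ and the maps $g\circ f_i$. Condition (a) is clear, and (b) follows from
\[
(g\circ f_i)^*(y)=\sum_{g(x)=y}e_g(x)f_i^*(x).
\]
Let $e$ be the value of $e_g$ on $g^{-1}(P')$. At a point of $X$ over $(x_1,x_2)\in g^{-1}(P')\times g^{-1}(P')$, let $s$ and $t$ be the pullbacks of local coordinates at $x_1$ and $x_2$. The ideal $(s,t)$ is principal, and the ideal of $(g(x_1),g(x_2))$ generates $(s^e,t^e)$. Again Lemma \ref{lemma: principal} gives (c).
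\end{proof}

\subsection{Elliptic Curves}

We write $0$ for the origin of an elliptic curve $E$, and $E[k]$ for its $k$-torsion subgroup.

\begin{lem}
\label{lemma: elliptic}
Let $A=\{a_1,a_2,a_3,a_4,\infty\}$ consist of five distinct points of $\PP^1$, and suppose that $(\PP^1,2_A,\{\infty\})$ is realized. Let $E$ be the double cover of $\PP^1$ branched at $a_1,\dots,a_4$, with any origin. Then $(E,2_{E[k]},\{0\})$ is realized for every $k\geq1$.
\end{lem}

\begin{proof}
Let $p\in E$ be a point over $\infty$. Going up along $E\to\PP^1$, we see that $(E,2_{\{p\}},\{p\})$ is realized. Now go up along the unramified map $E\to E$, $z\mapsto kz+p$.
\end{proof}

\begin{prop}
\label{proposition: order three}
There is an elliptic curve $E$ such that $(E,3_{\{0\}},\{0\})$ is realized.
\end{prop}

\begin{proof}
Let $C$ be the curve with affine equation $y^5=x(x-1)$. The map $x\colon C\to\PP^1$ has degree $5$, is totally ramified over $0,1,\infty$, and is unramified elsewhere. Let $p$ be the point over $\infty$. Going up from Proposition \ref{proposition: start}, we realize $(C,1,\{p\})$.

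The equation can be written as $(2x-1)^2=4y^5+1$. So $y\colon C\to\PP^1$ is a double cover branched at five finite points and at $\infty$, with $y^{-1}(\infty)=\{p\}$. Going down along $y$, we obtain the hypothesis of Lemma \ref{lemma: elliptic}. Hence there is an elliptic curve $E_1\colon y^2=x^3+ax+b$ for which $(E_1,2_{E_1[3]},\{0\})$ is realized.

The $x$-coordinates of the points of order three on $E_1$ are the four distinct roots of
\[
\psi(x)=3x^4+6ax^2+12bx-a^2.
\]
Let $A$ consist of these roots and $\infty$. Going down along $x\colon E_1\to\PP^1$, we realize $(\PP^1,2_A,\{\infty\})$. The double cover branched at the roots of a quartic $\sum c_ix^i$ has $j$-invariant zero if $12c_0c_4-3c_1c_3+c_2^2=0$. For $\psi$ this expression is $-36a^2+36a^2=0$. So Lemma \ref{lemma: elliptic} shows that $(E_0,2_{E_0[6]},\{0\})$ is realized, where $E_0$ is the curve $y^2=x^3+1$.

The map $y\colon E_0\to\PP^1$ has degree $3$, and its only pole is the origin. Its fiber over $0$ consists of the points of order two. Its fibers over $\pm1$ are the points $(0,\pm1)$, which have order three. Going down along $y$, we realize
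\[
(\PP^1,\ 6_{\{\infty\}}\cdot 2_{\{0,1,-1\}},\ \{\infty\}).
\]
Finally, let $E$ be the double cover of $\PP^1$ branched at $0,1,-1,\infty$, with the point over $\infty$ as origin. Going up along this cover gives the result.
\end{proof}

\section{Monodromy of Genus Two Covers}
\label{section: monodromy}

In this section we construct a curve with two maps, one with bounded ramification and one with poles of large order. Fix an elliptic curve $E$ and an integer $n\geq3$.

\begin{prop}
\label{proposition: Hurwitz}
There are a curve $T$ and nonconstant maps $b\colon T\to E$ and $j\colon T\to\PP^1$ with the following properties.
\begin{enumerate}
\item The map $b$ is unramified over $E-\{0\}$, and $e_b(t)\in\{1,3\}$ for $t\in b^{-1}(0)$.
\item Every pole $t$ of $j$ satisfies $b(t)=0$, $e_b(t)=1$ and $e_j(t)=2n$.
\item Put $m(t)=3/e_b(t)$ if $b(t)=0$, and $m(t)=1$ otherwise. Then $e_j(t)m(t)$ is divisible by $3$ if $j(t)=0$, and by $2$ if $j(t)=1728$.
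\end{enumerate}
\end{prop}

\subsection{The Hurwitz Curve}

For $z\in E-\{0\}$, consider the covers $\pi\colon Y\to E$ of degree $n$ with monodromy group $S_n$ that are branched exactly over $0$ and $z$, with a transposition as local monodromy at each of these points. The curve $Y$ has genus two. Since $S_n$ has trivial center, $\pi$ has no nontrivial automorphisms. By Riemann's existence theorem, the isomorphism classes of these covers form a finite unramified covering of $E-\{0\}$, and this covering carries a holomorphic family of covers.

Fix a small closed disc $\Delta\subset E$ around $0$ and a base point on $\partial\Delta$. For $z$ in the interior of $\Delta$, the group $\pi_1(E-\{0,z\})$ is generated by loops $\alpha_1,\alpha_2$ outside $\Delta$ and loops $\gamma_1,\gamma_2$ in $\Delta$ around the two punctures. The only relation is $[\alpha_1,\alpha_2]=\gamma_1\gamma_2$. A cover is given by the images $(\rho_1,\rho_2,\sigma_1,\sigma_2)$ of these loops in $S_n$, up to simultaneous conjugation. Let $T^\circ$ be the connected component of the covering that contains
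\begin{equation}
\label{equation: tuple}
\rho_1=(1\,2\,\cdots\,n),\qquad \rho_2=1,\qquad \sigma_1=\sigma_2=(1\,2).
\end{equation}
Let $T$ be its smooth compactification, and let $b\colon T\to E$ extend the map that records $z$.

\begin{lem}
\label{lemma: lattice}
The group $\Lambda=\ker(\pi_*\colon H_1(Y,\ZZ)\to H_1(E,\ZZ))$ has rank two, and the intersection form on $\Lambda$ is $n$ times a unimodular form.
\end{lem}

\begin{proof}
The cover $\pi$ is ramified and has primitive monodromy, so it does not factor through a nontrivial unramified cover of $E$. Thus $\pi_*$ is surjective. By Poincar\'e duality, the transfer embeds $H_1(E,\ZZ)$ as a primitive sublattice of $H_1(Y,\ZZ)$ with orthogonal complement $\Lambda$. The transfer multiplies intersection numbers by $n$, so this sublattice has discriminant $n^2$. Since $H_1(Y,\ZZ)$ is unimodular, $\Lambda$ also has discriminant $n^2$. An alternating form of rank two with this discriminant is $n$ times a unimodular form.
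\end{proof}

The identity component of the kernel of $\mathrm{Jac}(Y)\to E$ is an elliptic curve with first homology $\Lambda$. Its period is a multivalued holomorphic function $\tau$ from $T^\circ$ to the upper half plane $\HH$. Let $j=j(\tau)\colon T^\circ\to\CC$ be its $j$-invariant.

\subsection{Collision of the Branch Points}

Moving $z$ once around $0$ gives a homeomorphism $h$ of $E$ supported in $\Delta$, namely a Dehn twist along a curve parallel to $\partial\Delta$. It fixes $\alpha_1,\alpha_2$ and conjugates $\gamma_1,\gamma_2$ by $(\gamma_1\gamma_2)^{\pm1}$. Put $k=3$ if the transpositions $\sigma_1,\sigma_2$ have exactly one letter in common, and $k=1$ otherwise. Then $h^k$ preserves the quadruple $(\rho_1,\rho_2,\sigma_1,\sigma_2)$. So the corresponding point $t\in b^{-1}(0)$ has $e_b(t)$ dividing $k$.

Moreover, $h^k$ lifts to a homeomorphism $\widetilde h$ of $Y$ that is the identity outside $\pi^{-1}(\Delta)$. Since $\pi$ has no automorphisms, this is the only lift, and it is the monodromy of the family along the $k$-fold loop. There are two cases.

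If $\sigma_1\neq\sigma_2$, then $\pi^{-1}(\Delta)$ is a disjoint union of discs by the Riemann--Hurwitz formula. So $\widetilde h$ acts trivially on $H_1(Y,\ZZ)$.

If $\sigma_1=\sigma_2$, then $\pi^{-1}(\Delta)$ consists of an annulus and $n-2$ discs. The map $\widetilde h$ is isotopic to the square of a Dehn twist along the core curve $\delta$ of the annulus. If $\delta$ separates $Y$, then $\widetilde h$ again acts trivially on homology. If $\delta$ does not separate, we call $t$ a \emph{cusp}. In that case $[\delta]$ is primitive, and it lies in $\Lambda$ because $\pi(\delta)\subset\Delta$. Complete it to a basis $[\delta],v$ of $\Lambda$. By Lemma \ref{lemma: lattice},
\begin{equation}
\label{equation: transvection}
\widetilde h_*[\delta]=[\delta],\qquad \widetilde h_*v=v\pm2(v\cdot[\delta])[\delta]=v\pm2n[\delta].
\end{equation}

\begin{proof}[Proof of Proposition \ref{proposition: Hurwitz}]
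We have proved (1). At a cusp we have $e_b=1$. By \eqref{equation: transvection}, a suitable branch of $\tau$ changes by $\pm2n$ along a small loop around the cusp. So $q=\exp(\pi\sqrt{-1}\,\tau/n)$ is a bounded single-valued holomorphic function on a punctured disc, with winding number $\pm1$. It therefore extends with a simple zero. Since $j=q^{-2n}+744+\cdots$, the function $j$ has a pole of order $2n$ at the cusp.

At any other point $t\in b^{-1}(0)$, the threefold loop around $0\in E$ acts trivially on $\Lambda$. So $\tau$ is a single-valued function of the cube root $w$ of a local coordinate at $0\in E$. As $\HH$ is biholomorphic to a disc, $\tau$ extends holomorphically to $w=0$ with value in $\HH$. In particular $j$ is holomorphic at $t$. Thus $j$ is meromorphic on $T$ and its poles are the cusps, which proves (2).

For the quadruple \eqref{equation: tuple}, the permutation $\rho_1$ is transitive. So $Y-\pi^{-1}(\Delta)$ is connected, and $\delta$ does not separate. Hence $T$ has a cusp and $j$ is nonconstant.

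At every point $t$ that is not a cusp, we have seen that $\tau$ is a holomorphic function of a variable $w$ such that $w^{m(t)}$ is a local coordinate at $t$. The order of $j-j(t)$ in $w$ is $e_j(t)m(t)$. The modular function $\HH\to\CC$ has ramification index $3$ over $0$ and $2$ over $1728$. This proves (3).
\end{proof}

\section{Blowups of Products of Curves}
\label{section: products}

In this section we combine the previous two sections with Belyi's theorem and prove Theorem \ref{theorem: products}.

\subsection{Arbitrary Multiplicities}

\begin{prop}
\label{proposition: all}
For every finite set $\Sigma\subset\Qbar$ and every $N\geq1$, the marked curve $(\PP^1,N_\Sigma,\{\infty\})$ is realized.
\end{prop}

\begin{proof}
By Theorem \ref{theorem: Belyi}, there is a map $\beta\colon\PP^1\to\PP^1$, branched only over $\{0,1,\infty\}$, that sends $\Sigma\cup\{\infty\}$ into $\{0,1,\infty\}$. Choose $n\geq3$ divisible by $Ne_\beta(x)$ for all $x$.

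Let $E$ be as in Proposition \ref{proposition: order three}, and let $T,b,j,m$ be given by Proposition \ref{proposition: Hurwitz}. By (1) and (2) of that proposition, we can go up along $b$ and realize $(T,m,j^{-1}(\infty))$. By (2) and (3), we can then go down along $j$ and realize
\[
(\PP^1,\ 3_{\{0\}}\cdot2_{\{1728\}}\cdot(2n)_{\{\infty\}},\ \{\infty\}).
\]
The map
\[
\lambda\longmapsto 256\,\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(\lambda-1)^2}
\]
is a Galois cover branched only over $0,1728,\infty$, with indices $3,2,2$. Its poles are $0,1,\infty$. Going up along it, we realize $(\PP^1,n_{\{0,1,\infty\}},\{0,1,\infty\})$. Going up along $\beta$ finishes the proof. In this last step the marked set is one point, so the condition that the index be constant is automatic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: products}]
For $i=1,2$ choose a finite set $Z_i\subset C_i(\Qbar)$ with more than $2g(C_i)$ elements that contains the projection of $Z$. The reduced divisor $Z_i$ is base point free. So there is a map $\varphi_i\colon C_i\to\PP^1$ defined over $\Qbar$ whose polar divisor is $Z_i$. The union $\Sigma$ of the branch loci of $\varphi_1$ and $\varphi_2$ is a finite subset of $\Qbar$. Let $N$ be a common multiple of all their ramification indices.

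Let $X,f_1,f_2$ realize $(\PP^1,N_\Sigma,\{\infty\})$. Lemma \ref{lemma: Abhyankar}, with $g_i=\varphi_i$, gives an \'etale cover $X'\to X$ and a surjection $X'\to C_1\times C_2$. The map $\varphi_1\times\varphi_2$ is \'etale over $(\infty,\infty)$. So the ideal of each point of $Z_1\times Z_2$ is locally generated by the ideal of $(\infty,\infty)$, and it becomes invertible on $X'$. By the universal property of blowing up, we obtain a morphism $X'\to\Bl_Z(C_1\times C_2)$. It is proper and dominant, hence surjective.
\end{proof}

\subsection{Varieties over $\Qbar$}

We call a smooth projective surface \emph{product-dominated} if it is dominated by the blowup of a product of two curves at finitely many distinct points. We add \emph{over $\Qbar$} if the surface, the curves, the points and the map are defined over $\Qbar$.

\begin{lem}
\label{lemma: blowup}
Let $V$ be product-dominated. There is a dense Zariski open set $U\subset V$ such that the blowup of $V$ at any finite subset of $U$ is product-dominated. The same holds over $\Qbar$, for finite subsets of $U(\Qbar)$.
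\end{lem}

\begin{proof}
Let $u\colon W=\Bl_Z(C_1\times C_2)\to V$ be surjective. Choose $U$ so that $u$ is finite and \'etale over $U$, and $u^{-1}(U)$ misses the exceptional curves. For a finite set $A\subset U$, the map $u$ lifts to $\Bl_{u^{-1}(A)}W\to\Bl_AV$. The source is a blowup of $C_1\times C_2$ at distinct points.
\end{proof}

\begin{cor}
The following surfaces are dominated by \'etale covers of $H$: every abelian surface over $\Qbar$, its smooth Kummer surface, and every blowup of $\PP^2$ at distinct points of $\PP^2(\Qbar)$.
\end{cor}

\begin{proof}
An abelian surface $A$ over $\Qbar$ is the image of the addition map $C\times C\to A$, where $C$ is a smooth ample curve over $\Qbar$. After composing with a translation, we may assume that the set $U$ of Lemma \ref{lemma: blowup} contains $A[2]$. The blowup of $A$ at $A[2]$ maps onto the Kummer surface. For $\PP^2$, use a double cover $\PP^1\times\PP^1\to\PP^2$ whose branch conic avoids the given points. Now apply Theorem \ref{theorem: products}.
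\end{proof}

\begin{cor}
\label{corollary: Belyi}
Let $C_1,C_2$ be curves of genus at least two. Then $C_1\times C_2$ is dominated by a two-dimensional ball quotient if and only if $C_1$ and $C_2$ can be defined over $\Qbar$.
\end{cor}

\begin{proof}
One direction is Theorem \ref{theorem: products}. Conversely, a two-dimensional ball quotient $X$ is rigid \cite{CV}, so it can be defined over $\Qbar$. A smooth ample curve on $X$ defined over $\Qbar$ maps onto $C_i$. A curve dominated by a curve over $\Qbar$ can itself be defined over $\Qbar$, see \cite{GD}.
\end{proof}

\section{Deformation Classes of Surfaces}
\label{section: classes}

In this section we prove Theorems \ref{theorem: main} and \ref{theorem: general type}. By the next proposition, it is enough to find one product-dominated surface in each deformation class of minimal surfaces.

\begin{prop}
\label{proposition: reduction}
Let $V$ be an iterated blowup of a surface that is deformation equivalent to a product-dominated surface. Then $V$ is deformation equivalent to a smooth projective surface dominated by an \'etale cover of $H$.
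\end{prop}

\begin{proof}
By Theorem \ref{theorem: deformation}(1) and Lemma \ref{lemma: blowup}, we may assume that $V$ is product-dominated. The surface $V$, the two curves, the points and the surjection are defined over a finitely generated $\Qbar$-subalgebra $R\subset\CC$. Localize $R$ so that the surface and the curves form smooth projective families, the points form disjoint sections, and the map is surjective on every fiber. The complex points of $\operatorname{Spec}R$ form a connected space. So $V$ is deformation equivalent to the fiber over a $\Qbar$-point. This fiber is product-dominated over $\Qbar$, and Theorem \ref{theorem: products} applies.
\end{proof}

\subsection{Elliptic Surfaces}

The Euler number of a relatively minimal elliptic surface is $12\chi$, where $\chi\geq0$ is its holomorphic Euler characteristic.

\begin{prop}
\label{proposition: positive}
Let $g\geq0$, $\chi\geq1$, $k\geq 0$ and $m_1,\dots,m_k\geq2$. There is a product-dominated relatively minimal elliptic surface over a curve of genus $g$, with Euler number $12\chi$, whose multiple fibers have multiplicities $m_1,\dots,m_k$.
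\end{prop}

\begin{proof}
Take a curve $B$ of genus $g$ with distinct points $a_1,\dots,a_{2\chi},c_1,\dots,c_k$. Take an elliptic curve $F$ and points $t_i\in F$ of exact order $m_i$. We define an action on $F$ of the fundamental group of the punctured curve $B$, using standard generators. The $2g$ handle generators act trivially. The loop around $c_i$ acts by $x\mapsto x+t_i$. The loops around $a_2,\dots,a_{2\chi}$ act by $x\mapsto-x$. The surface group relation determines the action of the loop around $a_1$. Since $2\chi-1$ is odd, it has the form $x\mapsto t-x$ with $t$ a torsion point.

The image $G$ of this action is finite. Let $C\to B$ be the corresponding Galois cover, and let $G$ act diagonally on $C\times F$. Nontrivial translations have no fixed points on $F$. So the points with nontrivial stabilizer form a finite set $Z$ lying over $a_1,\dots,a_{2\chi}$. Each of these stabilizers has order two and acts by $-1$ on the tangent space. Therefore
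\[
V=\Bl_Z(C\times F)/G
\]
is a smooth projective surface, with an elliptic fibration over $B$. The fiber over $c_i$ is $m_i$ times the elliptic curve $F/\langle t_i\rangle$. The fiber over $a_i$ is of Kodaira type $I_0^*$, with Euler number $6$. All other fibers are smooth. So $V$ is relatively minimal and has the required invariants.
\end{proof}

\begin{prop}
\label{proposition: zero}
Every minimal projective surface $V$ of Kodaira dimension one and Euler number zero is product-dominated.
\end{prop}

\begin{proof}
Let $V\to B$ be the elliptic fibration. Since the Euler number is zero, every fiber is a multiple of a smooth elliptic curve. Let $m_i$ be the multiplicities of the multiple fibers. By the canonical bundle formula, Kodaira dimension one means that
\begin{equation}
\label{equation: hyperbolic}
2g(B)-2+\sum_i\Bigl(1-\frac1{m_i}\Bigr)>0.
\end{equation}
A rational curve in $V$ cannot lie in a fiber. So it would give a nonconstant map $\PP^1\to B$ whose ramification indices over the $i$-th multiple fiber are divisible by $m_i$. This contradicts \eqref{equation: hyperbolic} and the Riemann--Hurwitz formula. Hence $V$ contains no rational curves.

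The $j$-invariant of the fibers has no poles, so it is constant. Thus the generic fiber becomes isomorphic to a constant elliptic curve $F$ over a finite extension $\CC(C)$ of $\CC(B)$. This gives a dominant rational map $C\times F\dashrightarrow V$. It is a morphism because $V$ contains no rational curves.
\end{proof}

\subsection{Surfaces Not of General Type}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
By Proposition \ref{proposition: reduction}, it suffices to show that every minimal projective surface $V$ of Kodaira dimension $\kappa\leq1$ is deformation equivalent to a product-dominated surface.

If $\kappa=-\infty$, then $V$ is $\PP^2$ or a $\PP^1$-bundle over a curve $B$. The plane is dominated by $\PP^1\times\PP^1$. By Theorem \ref{theorem: deformation}(2), a $\PP^1$-bundle is deformation equivalent to $B\times\PP^1$ or to its elementary transform at one point. Both are dominated by the blowup of $B\times\PP^1$ at that point.

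If $\kappa=0$, we use Theorem \ref{theorem: deformation}(3). An abelian surface is deformation equivalent to a product of elliptic curves. A bielliptic surface is a finite quotient of such a product. Proposition \ref{proposition: positive} with $g=0$, $\chi=2$ and $k=0$ gives a K3 surface. With $g=0$, $\chi=1$, $k=2$ and $m_1=m_2=2$ it gives an Enriques surface.

If $\kappa=1$ and the Euler number is positive, apply Theorem \ref{theorem: deformation}(4) and Proposition \ref{proposition: positive}. If $\kappa=1$ and the Euler number is zero, apply Proposition \ref{proposition: zero}.
\end{proof}

\subsection{Surfaces of General Type}

The map used in the next proof goes back to Terasoma \cite{Ter}.

\begin{proof}[Proof of Theorem \ref{theorem: general type}]
The surfaces in (2) are product-dominated by definition. The smooth complete intersection surfaces of multidegree $(d,\dots,d)$ in $\PP^r$, with $r\geq3$, form a connected family. So by Proposition \ref{proposition: reduction} it remains to find one that is product-dominated.

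Choose distinct numbers $a_0,\dots,a_r$. For $s=1,2$ put
\[
V_s=\{[x_0:\cdots:x_r]\in\PP^r \mid x_i^d=Q(a_i)\text{ for all }i,\text{ for some }Q\in\CC[t]\text{ with }\deg Q\leq s\}.
\]
This is cut out by $r-s$ linear equations in $x_0^d,\dots,x_r^d$. A nonzero polynomial $Q$ of degree at most $s$ has at most $s$ roots. So any $r-s$ columns of the matrix of these equations are independent, and each point of $V_s$ has at least $r+1-s$ nonzero coordinates. By the Jacobian criterion, $V_s$ is a smooth complete intersection of dimension $s$. In particular it is connected.

A point of $V_1$ has at most one vanishing coordinate. So coordinatewise multiplication defines a morphism $V_1\times V_1\to V_2$. It is surjective because every polynomial of degree at most two is a product of two polynomials of degree at most one.
\end{proof}

\subsection{Table of Models}

Table \ref{table: models} lists the product-dominated surfaces used above. Here $B,C,C'$ are curves and $F,F'$ are elliptic curves.

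\begin{table}[ht]
\centering
\begin{tabular}{cll}
\toprule
$\kappa$ & Deformation class & One member is dominated by\\
\midrule
$-\infty$ & $\PP^2$ & $\PP^1\times\PP^1$\\
$-\infty$ & $\PP^1$-bundles & $B\times\PP^1$ blown up at one point\\
$0$ & abelian, bielliptic & $F\times F'$\\
$0$ & K3, Enriques & $\Bl_Z(C\times F)$\\
$1$ & elliptic, $\chi>0$ & $\Bl_Z(C\times F)$\\
$1$ & elliptic, $\chi=0$ & $C\times F$\\
$2$ & multidegree $(d,\dots,d)$ & $V_1\times V_1$\\
$2$ & \'etale quotients of products & $C\times C'$\\
\bottomrule
\end{tabular}
\medskip
\caption{Product-dominated members of deformation classes}
\label{table: models}
\end{table}

\begin{thebibliography}{BHPV04}

\bibitem[BHPV04]{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[Bel79]{Bel}
G.~V. Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 267--276.

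\bibitem[BT02]{BT1}
F.~Bogomolov and Y.~Tschinkel, \emph{Unramified correspondences}, Algebraic number theory and algebraic geometry, Contemp. Math., vol. 300, Amer. Math. Soc., 2002, 17--25.

\bibitem[BT05]{BT2}
F.~Bogomolov and Y.~Tschinkel, \emph{Couniformization of curves over number fields}, Geometric methods in algebra and number theory, Progr. Math., vol. 235, Birkh\"auser, 2005, 43--57.

\bibitem[CV60]{CV}
E.~Calabi and E.~Vesentini, \emph{On compact, locally symmetric K\"ahler manifolds}, Ann. of Math. (2) \textbf{71} (1960), 472--507.

\bibitem[DM86]{DM}
P.~Deligne and G.~D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES \textbf{63} (1986), 5--89.

\bibitem[Dur24]{Dur}
E.~Duryev, \emph{Teichm\"uller curves in genus two: square-tiled surfaces and modular curves}, Geom. Topol. \textbf{28} (2024).

\bibitem[FK91]{FK}
G.~Frey and E.~Kani, \emph{Curves of genus $2$ covering elliptic curves and an arithmetical application}, Arithmetic algebraic geometry (Texel, 1989), Progr. Math., vol. 89, Birkh\"auser, 1991, 153--176.

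\bibitem[FM94]{FM}
R.~Friedman and J.~W. Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.

\bibitem[GD06]{GD}
G.~Gonz\'alez-Diez, \emph{Variations on Belyi's theorem}, Q. J. Math. \textbf{57} (2006), 339--354.

\bibitem[Hir83]{Hir}
F.~Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, Arithmetic and geometry, Vol. II, Progr. Math., vol. 36, Birkh\"auser, 1983, 113--140.

\bibitem[Kan03]{Kan}
E.~Kani, \emph{Hurwitz spaces of genus $2$ covers of an elliptic curve}, Collect. Math. \textbf{54} (2003), 1--51.

\bibitem[Sto23]{Sto}
M.~Stover, \emph{Products of curves as ball quotients}, arXiv:2312.05699.

\bibitem[Ter88]{Ter}
T.~Terasoma, \emph{Complete intersections of hypersurfaces: the Fermat case and the quadric case}, Japan. J. Math. \textbf{14} (1988), 309--384.

\end{thebibliography}

\end{document}
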